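\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{template}{Theorem Template}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Wbar}{{\overline W}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\length}{length}

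\begin{document}

\title{A Sharp Inverse Function Theorem in Arithmetic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inverse function theorem for arithmetic distance functions
that is uniform over all absolute values. It applies to flat maps
between singular varieties and to maps to smooth varieties, finite or
not. It replaces the exponents $(d,d-1)$ that Matsuzawa and Silverman
obtained for maps of degree $d$ by the optimal exponents $(2,1)$. For
the existence of a nearby preimage over the algebraic closure we find
the sharp threshold, which is given by the two smallest elementary
divisors of the differential. Relative to the ramification divisor
this gives exponents $(1,1)$, and for surjective maps no closeness
hypothesis is needed at all. The main tool is a version of Rouch\'e's
theorem for complexes.
\end{abstract}

\maketitle
\tableofcontents

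\section{Introduction}

Let $\f:W\to V$ be a generically \'etale morphism of quasi-projective
varieties over a field $K$ with a set of absolute values $M_K$. We ask
how close a point $q$ must be to $\f(P)$ in order to have a preimage
near $P$. In terms of arithmetic distance functions $\delta$, which
are negative logarithms of distances, and local heights $\lambda$, an
answer has the following shape.

\begin{template}[Exponents $(n,m)$ relative to a subscheme $X\subset W$]
If $P\in W$ and $q\in V$ satisfy
\[
\delta_V\bigl(\f(P),q\bigr)>n\lambda_X(P)+(\text{error}),
\]
then there is a point $Q\in\f^{-1}(q)$ with
\[
\delta_W(P,Q)\ge\delta_V\bigl(\f(P),q\bigr)-m\lambda_X(P)-(\text{error}).
\]
\end{template}

One may also ask that $Q$ be unique, and that it be rational over the
relevant completion. Diophantine applications need errors that are
uniform in the absolute value. For projective $W$, this means that they
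are bounded at each place and vanish at almost all places.

Results of this kind go back to Silverman~\cite{Sil}. Matsuzawa and
Silverman~\cite{MS} corrected his argument and proved two versions.
Let $A(\f)\subset E$ be the subschemes of $W$ defined by the
annihilator and by the $0$th Fitting ideal of $\Omega_{W/V}$. For a
finite map of smooth varieties, $E$ is the ramification divisor.
Version~I \cite[\S5.3]{MS} is uniform in the absolute value and allows
singular varieties. It requires $\f$ to be finite and flat, and its
exponents relative to $A(\f)$ are $(d,d-1)$, where $d=\deg\f$.
Version~II \cite[\S7]{MS} has exponents $(2,1)$ relative to $E$, but it
is proved for smooth varieties and bounded sets over one complete
field. We know of no later improvement of either version.

There are related results in other settings. For systems of equations,
Tougeron~\cite{Tou} and Fisher~\cite{Fis} refine Hensel's lemma by
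using an annihilator of the cokernel of the Jacobian matrix in place of
its determinant. Brink~\cite{Bri} gives best possible results in one
variable. Greenberg~\cite{Gre} lifts approximate solutions to algebraic
ones uniformly in the prime, with exponents that depend on the system.
An effective open mapping theorem for smooth maps over local fields of
positive characteristic is proved in~\cite{AGKS}.

We work with morphisms of finite Tor-dimension. This class contains all
flat morphisms and all morphisms to smooth varieties, so it covers both
versions in~\cite{MS}. Our results, all uniform in the absolute value,
are as follows.

\begin{itemize}
\item
Let $\kappa_1(P)$ and $\kappa_2(P)$ be the negative logarithms of the
two smallest elementary divisors of the differential of $\f$ at $P$.
Ignoring errors, if
\[
\delta_V\bigl(\f(P),q\bigr)>\kappa_1(P)+\kappa_2(P),
\]
then $q$ has a preimage $Q\in W(\Kbar)$ with
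\[
\delta_W(P,Q)\ge\delta_V\bigl(\f(P),q\bigr)-\kappa_1(P).
\]
Newton's method, where it applies, needs the threshold $2\kappa_1(P)$.
The theorem also allows $\dim W>\dim V$. See Theorem~\ref{thm:main}.
\item
The template holds with exponents $(2,1)$ relative to $A(\f)$,
including uniqueness and rationality. Without these two requirements it
holds with exponents $(1,1)$ relative to $E$. See
Corollary~\ref{cor:exponents}.
\item
If $\f$ is surjective, the conclusion of the template holds with $m=1$
relative to $E$ for \emph{every} $q$. This is also true for finite maps
onto normal varieties, whose Tor-dimension may be infinite. See
Theorem~\ref{thm:surj}.
\item
The threshold $\kappa_1+\kappa_2$ and the exponents $(2,1)$ and $(1,1)$
are best possible. If finite Tor-dimension is dropped, then no pair of
exponents works, even for normal $V$. See Section~\ref{sec:examples}.
\end{itemize}

One point is left open. We do not determine the least $n$ for which
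existence alone holds with exponents $(n,1)$ relative to $A(\f)$.
Example~\ref{ex:char2}, in characteristic~$2$, shows that it is not $1$
in general.

The proof does not use Newton iteration. On a singular variety a fiber
may have more equations than unknowns, and a solution of a square
subsystem need not satisfy the others. Instead we count points. The
number of points of a fiber in a ball is the Euler characteristic of a
complex of free modules, and in Section~\ref{sec:rouche} we show that
this number is unchanged by a small perturbation of the complex. For
finite flat complete intersections, a related count of points in
tubular neighborhoods is due to Abbes and Saito~\cite[\S6]{AS}. The
archimedean places follow from the non-archimedean ones by Tarski's
transfer principle.

\section{Notation and Terminology}

Our conventions are close to those of~\cite{MS,Sil}.

\begin{itemize}
\item
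Varieties are integral schemes of finite type over $K$.
\item
$M_K$ is a set of inequivalent non-trivial absolute values on $K$ such
that each $a\in K^*$ has $|a|_v=1$ for all but finitely many $v$. The
product formula is not needed, and $M_K$ may have just one element.
Raising $|\cdot|_v$ to a power only rescales our inequalities, so we
assume that the archimedean absolute values, which are finite in
number, come from embeddings into $\CC$. The set of extensions of the
elements of $M_K$ to $\Kbar$ is $M(\Kbar)$.
\item
An \emph{$M_K$-constant} is a function $M_K\to\RR_{\ge0}$ of finite
support, viewed as a function on $M(\Kbar)$. We write $O(M_K)$ for a
term bounded in absolute value by an $M_K$-constant, and
$f\ll g+O(M_K)$ if $f\le Cg+\gamma$ for a number $C>0$ and an
$M_K$-constant $\gamma$.
\item
$\|\cdot\|$ is the maximum norm on vectors and matrices.
\item
A morphism $\f:W\to V$ is \emph{generically smooth} if it is smooth on
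a dense open subset of $W$. It has \emph{finite Tor-dimension} if
locally $\Ocal_W$ has a finite resolution by flat $\Ocal_V$-modules.
\end{itemize}

\subsection{Local heights and error functions}

For each quasi-projective variety $W$ we fix a projective embedding,
with closure $\Wbar$ and boundary $\partial W=\Wbar\smallsetminus W$.
For a closed subscheme $X$ of $W$ or of $\Wbar$, we choose forms $F_j$
that cut it out, and we put
\[
\lambda_X(P;v)=\min_j\log\frac{\|P\|_v^{\deg F_j}}{|F_j(P)|_v},
\qquad
\delta_W(P,Q;v)=\log\frac{\|P\|_v\|Q\|_v}{\max_{i,j}|P_iQ_j-P_jQ_i|_v}.
\]
Each of these functions is bounded below by the negative of an
$M_K$-constant. We replace $\lambda_{\partial W}$ by its positive part.

\begin{definition}
An \emph{error function} on $W$ is a function
\[
\beta(P;v)=C\lambda_{\partial W}(P;v)+\gamma(v),
\]
where $C\ge0$ and $\gamma$ is an $M_K$-constant. If $W$ is projective,
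this is just an $M_K$-constant.
\end{definition}

We use the following standard facts; see \cite{Sil} and the detailed
account in~\cite{Mat}. Up to error functions, $\lambda_X$ depends only
on $X$, is increasing in $X$, and turns products of ideals into sums
and sums of ideals into minima. On $\Wbar$, an inclusion of supports
$X\subset Y$ gives $\lambda_X\ll\lambda_Y+O(M_K)$, and there is the
triangle inequality
\begin{equation}\label{eqn:triangle}
\min\{\lambda_X(Q),\delta_W(P,Q)\}\le\lambda_X(P)+O(M_K).
\end{equation}
Boundary functions for two compactifications bound each other in the
sense of $\ll$. Here and below we often omit $v$.

\subsection{Affine coordinates}

Let $U\subset W$ be an affine open set with a closed embedding
$U\subset\Aff^N$. Put $h_U(P)=\log\max\{1,\|P\|\}$, computed in
$\Aff^N$, and put $h_U=\infty$ outside $U$.

\begin{lemma}\label{lem:charts}
\begin{enumerate}
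\item[(a)]
If finitely many such $U_i$ cover $W$, then $\min_i h_{U_i}$ is bounded
by an error function.
\item[(b)]
If $f_1,\dots,f_s$ generate the ideal of $X$ on $U$, then on $U$ we have
$\lambda_X=-\log\max_j|f_j|+O(h_U)+O(M_K)$.
\item[(c)]
There is a function $b=Ch_U(P)+\gamma$ with the following property. Let
$P\in U(\Kbar)$ and $Q\in W(\Kbar)$. If $\delta_W(P,Q)>b$, or if
$Q\in U$ and $-\log\|P-Q\|>b$, then $Q\in U$ and
\[
\bigl|\delta_W(P,Q)+\log\|P-Q\|\bigr|\le b.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h_U$ is a boundary function for $U$, so it is comparable
to $\lambda_{\Wbar\smallsetminus U}$. The sets
$\Wbar\smallsetminus U_i$ intersect in $\partial W$, which gives~(a).
In~(b), both functions are local heights for $X\cap U$ on $U$.
Under either hypothesis in~(c) we have $Q\in U$ and
$h_U(Q)\ll h_U(P)+O(M_K)$. For the first hypothesis this
is~\eqref{eqn:triangle} with $X=\Wbar\smallsetminus U$, and for the
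second it is clear. Now apply~(b) to the diagonal on $U\times U$.
\end{proof}

\section{The inverse function theorem}\label{sec:main}

\begin{theorem}[Inverse function theorem]\label{thm:main}
Consider the following data.
\begin{itemize}
\item
$\f:W\to V$ is a generically smooth morphism of quasi-projective
varieties over $K$, and $r=\dim W-\dim V$.
\item
$E_j\subset W$ is the closed subscheme defined by the Fitting ideal
$\Fit_{r+j}(\Omega_{W/V})$, and $E=E_0$.
\item
$\kappa_1=\lambda_{E_0}-\lambda_{E_1}$ and
$\kappa_2=\lambda_{E_1}-\lambda_{E_2}$, as functions on
$W\smallsetminus E$.
\end{itemize}
There is an error function $\beta$ such that the following hold for all
$(P,q,v)\in W(\Kbar)\times V(\Kbar)\times M(\Kbar)$ with $P\notin E$.
\begin{enumerate}
\item[(a)]
Suppose that $\f$ has finite Tor-dimension. If
\[
\delta_V\bigl(\f(P),q;v\bigr)>\kappa_1(P;v)+\kappa_2(P;v)+\beta(P;v),
\]
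then there is a point $Q\in W(\Kbar)$ with $\f(Q)=q$ and
\[
\delta_W(P,Q;v)\ge\delta_V\bigl(\f(P),q;v\bigr)-\kappa_1(P;v)-\beta(P;v).
\]
\item[(b)]
Suppose that $r=0$. At most one point $Q\in W(\Kbar)$ with $\f(Q)=q$
satisfies
\[
\delta_W(P,Q;v)>\kappa_1(P;v)+\beta(P;v).
\]
Such a point is defined over the completion of $K(P,q)$ at $v$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:rouche}--\ref{sec:arch}. The
Fitting ideals of a module form an increasing chain and satisfy
$\Fit_0\subset\Ann$ and $\Ann\cdot\Fit_j\subset\Fit_{j-1}$; see
\cite[Proposition~20.7]{Eis}. So up to error functions,
\begin{equation}\label{eqn:kappa}
\kappa_1,\kappa_2\ge0,\qquad \kappa_1+\kappa_2\le\lambda_E,\qquad
\kappa_1,\kappa_2\le\lambda_{A(\f)}\le\lambda_E\quad\text{if $r=0$.}
\end{equation}

\begin{corollary}\label{cor:exponents}
Let $\f:W\to V$ be generically \'etale and of finite Tor-dimension.
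There are error functions $\beta_1,\beta_2$ such that the following
hold for all $(P,q,v)$ with $P\notin E$.
\begin{enumerate}
\item[(a)]
Let $X$ be $A(\f)$ or $E$. If
$\delta_V(\f(P),q)>2\lambda_X(P)+\beta_1(P)$, then there is a unique
$Q\in W(\Kbar)$ with $\f(Q)=q$ and
\[
\delta_W(P,Q)\ge\delta_V\bigl(\f(P),q\bigr)-\lambda_X(P)-\beta_2(P).
\]
It is defined over the completion of $K(P,q)$ at $v$.
\item[(b)]
If $\delta_V(\f(P),q)>\lambda_E(P)+\beta_1(P)$, then there is a
$Q\in W(\Kbar)$ with $\f(Q)=q$ and
\[
\delta_W(P,Q)\ge\delta_V\bigl(\f(P),q\bigr)-\lambda_E(P)-\beta_2(P).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Existence in both parts follows from Theorem~\ref{thm:main}(a)
and~\eqref{eqn:kappa}, and this fixes $\beta_2$. Any $Q$ as in~(a) has
$\delta_W(P,Q)>\lambda_X(P)+\beta_1(P)-\beta_2(P)$. So
Theorem~\ref{thm:main}(b) applies once $\beta_1$ is large enough.
\end{proof}

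\begin{theorem}[No closeness hypothesis]\label{thm:surj}
Let $\f:W\to V$ be a surjective, generically \'etale morphism of
quasi-projective varieties. Assume that $\f$ has finite Tor-dimension,
or else that $\f$ is finite and $V$ is normal. There is an error
function $\beta$ such that for every $(P,q,v)$ with $P\notin E$, some
$Q\in W(\Kbar)$ with $\f(Q)=q$ satisfies
\[
\delta_W(P,Q;v)\ge\delta_V\bigl(\f(P),q;v\bigr)-\lambda_E(P;v)-\beta(P;v).
\]
\end{theorem}

We prove this in Section~\ref{sec:surj}.

\begin{remark}
Taking $K$ complete and $M_K$ a single absolute value in
Corollary~\ref{cor:exponents}(a) gives Version~II of~\cite{MS}, since
error functions are bounded on bounded sets. Version~I is stated with a
weak inequality, but it too follows. Normalize $\lambda_{A(\f)}\ge0$.
If $d\ge3$ and $\delta_V\ge d\lambda_{A(\f)}+2\beta_1$, then either our
strict hypothesis holds, or $\delta_V=0$ and any point of the fiber
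will do. If $d\le2$, then $\Omega_{W/V}$ is locally cyclic, so
$A(\f)=E$ and Theorem~\ref{thm:surj} applies. In~\cite{MS} the distance
functions are fixed only up to boundary terms. With that convention our
errors become $O(\lambda_{\partial(W\times V)}(P,q))+O(M_K)$.
\end{remark}

\section{Counterexamples to stronger statements}\label{sec:examples}

Except in Example~\ref{ex:char2}, we take $K=\QQ$, a large prime number
$t$, and $v$ lying over $t$. The varieties are affine and the points
are $v$-integral, so any given error function vanishes when $t$ is
large. We measure distances and heights in units of $-\log|t|_v$.

\begin{example}[The threshold $\kappa_1+\kappa_2$]
Let $a\ge b\ge1$ and $k\ge3$ be integers. Consider the finite flat map
\[
\f:\Aff^3\to\Aff^3,\qquad \f(x,y,u)=(x^k+xy,\;y^k+uy,\;u),
\]
and the points $P=(0,t^a,t^b)$ and $q=(t^{a+b},0,t^b)$. The elementary
divisors of the Jacobian matrix at $P$ are $t^a,t^b,1$. Hence
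\[
\kappa_1(P)=a,\qquad\kappa_2(P)=b,\qquad\delta_V\bigl(\f(P),q\bigr)=a+b.
\]
A point $Q$ of the fiber over $q$ has either $y=0$ and $x^k=t^{a+b}$,
or $y^{k-1}=-t^b$. In both cases $\delta_W(P,Q)\le(a+b)/k$. For large
$k$ this is less than $b=\delta_V-\kappa_1$. So for every pair
$a\ge b\ge1$, the conclusion of Theorem~\ref{thm:main}(a) can fail
exactly at the threshold, even for finite maps of smooth varieties.
\end{example}

\begin{example}[The exponents]
Let $\f(x)=x^2$ on $\Aff^1$, so that $A(\f)=E=\{0\}$. For
$b\ge a\ge1$ take $P=t^a$, $Q=t^a+t^b$ and $q=Q^2$. Then
\[
\lambda_E(P)=\kappa_1(P)=a,\quad \delta_V=a+b,\quad
\delta_W(P,Q)=b,\quad\delta_W(P,-Q)=a.
\]
Taking $b$ large shows that existence requires $m\ge1$. If $m\ge1$ and
$n<m+1$, choose $a,b$ with $na<a+b\le(m+1)a$. Then both $Q$ and $-Q$
satisfy the conclusion of the template. So uniqueness requires
$n\ge m+1$. Rationality requires $n\ge2$, as one sees from $P=t$ and
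$q=\alpha t^2$ with $\alpha$ a non-residue modulo $t$.

Next let $\f(x,y)=(x,xy)$, $P=(t,0)$ and $q=(0,t)$. Then
$\delta_V=\lambda_E(P)=1$ and the fiber over $q$ is empty. So existence
requires $n\ge1$. Thus both parts of Corollary~\ref{cor:exponents} are
optimal.
\end{example}

\begin{example}[The hypotheses on $\f$]
Let $k\ge2$, and let
\[
W=\{w^2=1+u^{2k}\}\subset\Aff^3_{x,u,w},\qquad
V=\{z^2=x^{2k}+y^{2k}\}\subset\Aff^3_{x,y,z}.
\]
Then $W$ is smooth, $V$ is normal, and $\f(x,u,w)=(x,xu,x^kw)$ is
birational. Where $w\ne0$, the module $\Omega_{W/V}$ is
$\Ocal_W/(x)$. For $P=(t,0,1)$ and $q=(t,0,-t^k)$, the only preimage
of $q$ is $Q=(t,0,-1)$, and
\[
\lambda_{A(\f)}(P)=\lambda_E(P)=1,\qquad\delta_V=k,\qquad\delta_W(P,Q)=0.
\]
So no pair $(n,m)$ works for all maps to normal varieties. Nor does any
pair work for all finite maps. Indeed, for the normalization
$x\mapsto(x^2,x^{2k+1})$ of a cusp, the points $P=t$ and $q=\f(-t)$
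give $\lambda_E(P)=1$, $\delta_V=2k+1$ and $\delta_W=1$.
\end{example}

\begin{example}[$E$ versus $A(\f)$]\label{ex:char2}
Let $K$ be the field of rational functions in one variable over
$\mathbb F_2$, and let $t$ be an irreducible polynomial of large
degree. The map
\[
\f(x,y,u)=(u^5x+u^2x^2y^2+x^8,\;\;u^5y+u^4y^2+x^2y^4+y^8,\;\;u)
\]
of $\Aff^3$ is finite and flat, with $\Omega_{W/V}=(\Ocal_W/(u^5))^2$.
For $P=(0,0,t)$ and $q=(t^6,t^6,t)$ we have $\lambda_{A(\f)}(P)=5$ and
$\delta_V=6$. A preimage with $\delta_W(P,Q)\ge1$ would be
$(tX,tY,t)$ with $X,Y$ integral. In the residue field we would have
\[
X+X^2Y^2=1,\qquad Y+Y^2+X^2Y^4=1.
\]
The first equation turns the second into $Y+XY^2=1$. Multiplying by $X$
and using the first again gives $XY=1$. The first then gives $X=0$,
which is absurd. So $E$ cannot be replaced by $A(\f)$ in
Corollary~\ref{cor:exponents}(b) or in Theorem~\ref{thm:surj}. We do
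not know whether there is such an example in characteristic~$0$.
\end{example}

\section{A version of Rouch\'e's theorem}\label{sec:rouche}

In this section $\KK$ is a field that is complete for a non-trivial
non-archimedean absolute value. Its valuation ring is $O$, with maximal
ideal $\gm$ and residue field $k$. We let
$R=O\langle y_1,\dots,y_c\rangle$ be the ring of restricted power
series and $T=R\otimes_O\KK$ the Tate algebra. The ring $R$ is coherent
\cite[\S7.3]{Bos}. Hence kernels, images and cokernels of maps between
finitely presented $R$-modules are finitely presented.

\begin{definition}
A tuple $G=(G_1,\dots,G_c)\in R^c$ is a \emph{Weierstrass system} if,
modulo $\gm$, the series $G_1$ is a non-zero polynomial in $y_1$ and
$G_i\equiv y_i$ for all $i\ge2$.
\end{definition}

\begin{proposition}\label{prop:rouche}
Let $F$ and $F'$ be bounded complexes of finite free $R$-modules, and
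let $I$ and $I'$ be ideals that annihilate $H_*(F)$ and $H_*(F')$
respectively. Let $\e,\varpi\in O$ satisfy $0<|\e|<|\varpi|$. Suppose
that:
\begin{itemize}
\item $F/\e F\cong F'/\e F'$ and $I\subset I'+\e R$;
\item there is a Weierstrass system $G$ with $\varpi G_i\in I$ for all $i$.
\end{itemize}
Then $T/IT$ and $T/I'T$ are finite dimensional over $\KK$, and
\[
\sum_i(-1)^i\dim_\KK H_i(F\otimes_RT)=\sum_i(-1)^i\dim_\KK H_i(F'\otimes_RT).
\]
\end{proposition}

We need two lemmas.

\begin{lemma}\label{lem:weier}
If $G_i\equiv y_i\pmod\gm$ for all $i\ge2$, then
$R=O\langle y_1\rangle\oplus(G_2,\dots,G_c)$. If $G$ is a Weierstrass
system, then $R/(G)$ is a free $O$-module of finite rank.
\end{lemma}

\begin{proof}
Choose a non-zero $\eta\in\gm$ that divides $G_i-y_i$ for all $i\ge2$.
The substitution $y\mapsto(y_1,G_2,\dots,G_c)$ is an endomorphism of
$R$ that is the identity modulo $\eta$. Since $R$ is $\eta$-adically
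complete and torsion free, it is an automorphism. This gives the direct
sum. For a Weierstrass system, the component of $G_1$ in
$O\langle y_1\rangle$ is non-zero modulo $\gm$, so the second assertion
follows from Weierstrass division.
\end{proof}

The next lemma recovers an Euler characteristic from a complex modulo
$\e$. Discarding small torsion in homology is the idea behind the
operator $L\eta$ of Berthelot and Ogus~\cite[\S8]{BO}, but the lemma
can be checked directly. For an $O$-module $H$, let $H[a]$ be the
kernel of multiplication by $a$, and put
\[
\Lambda(H)=\varpi H/\varpi\gm H.
\]

\begin{lemma}\label{lem:euler}
Let $C$ be a bounded complex of torsion free $O$-modules, and let
$0<|\e|<|\varpi|\le1$. If every $\varpi H_i(C)$ is a finitely presented
$O$-module, then
\[
\sum_i(-1)^i\dim_\KK H_i(C\otimes_O\KK)
=\sum_i(-1)^i\dim_k\Lambda\bigl(H_i(C/\e C)\bigr).
\]
\end{lemma}

\begin{proof}
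Write $H_i=H_i(C)$ and $\overline H_i=H_i(C/\e C)$. There is an exact
sequence
\begin{equation}\label{eqn:uct}
0\longrightarrow H_i/\e H_i\longrightarrow\overline H_i
\longrightarrow H_{i-1}[\e]\longrightarrow0.
\end{equation}
We claim that for every $a\in O$, the images of multiplication by $a$
on the three terms again form an exact sequence. We must show that an
element of $H_i/\e H_i$ that is divisible by $a$ in $\overline H_i$ is
divisible by $a$ in $H_i/\e H_i$. This is clear if $\e\mid a$, so
assume that $a\mid\e$. The element is represented by a cycle of $C$ of
the form $\zeta=a\xi+\e\xi'+d\xi''$. Then $a(\xi+(\e/a)\xi')$ is a
cycle. Since $C$ is torsion free, $\xi+(\e/a)\xi'$ is a cycle, so the
class of $\zeta$ lies in $aH_i$. This proves the claim.

For any module $H$, the submodule $\varpi\gm H$ is the directed union
of the $aH$ with $a\in\varpi\gm$. So the claim shows that $\Lambda$
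takes~\eqref{eqn:uct} to an exact sequence.

Put $N_i=\varpi H_i$ and $\eta=\e/\varpi\in\gm$. We have
$\e H_i\subset\gm N_i$ and
$\varpi\cdot(H_{i-1}[\e])=N_{i-1}[\eta]$. Hence
\[
\Lambda(H_i/\e H_i)=N_i\otimes_Ok,\qquad
\Lambda(H_{i-1}[\e])=N_{i-1}[\eta]\otimes_Ok.
\]
By the Smith normal form, $N_i$ is the direct sum of $O^{r_i}$ and of
$t_i$ modules $O/aO$ with $0\ne a\in\gm$. Here
$r_i=\dim_\KK H_i(C\otimes\KK)$. Each $(O/aO)[\eta]$ is non-zero and
cyclic. Therefore
\[
\dim_k\Lambda(\overline H_i)=r_i+t_i+t_{i-1},
\]
and the $t_i$ cancel in the alternating sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rouche}]
Choose $w_i\in R$ with $\varpi G_i-\e w_i\in I'$, and put
$G_i'=G_i-(\e/\varpi)w_i$. Then $G'$ is a Weierstrass system and
$\varpi G_i'\in I'$. By Lemma~\ref{lem:weier}, both $T/IT$ and $T/I'T$
are finite dimensional.

The $R$-module $\varpi H_i(F)$ is finitely presented by coherence, and
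it is annihilated by $(G)$. Since $R/(G)$ is finite and free over $O$,
it is finitely presented over $O$. The same holds for
$\varpi H_i(F')$. By Lemma~\ref{lem:euler}, the two Euler
characteristics are computed by one formula from the isomorphic
complexes $F/\e F$ and $F'/\e F'$.
\end{proof}

\section{Reduction to affine varieties}\label{sec:reduction}

Let $\f$ and $r$ be as in Theorem~\ref{thm:main}. A \emph{chart}
consists of affine open sets $U\subset W$ and $U'\subset V$ with
$\f(U)\subset U'$, together with closed embeddings $U\subset\Aff^N$ and
$U'\subset\Aff^{N'}$, where $N\ge r+2$. We write $x$ and $z$ for the
two sets of coordinates, and we put $S=\Ocal(U')$ and $c=N-r$. If
$u_1,\dots,u_l$ generate the ideal of $U$ and $\f$ is given by
polynomials $\f_j(x)$, then $\Ocal(U)=S[x]/(f)$, where
\begin{equation}\label{eqn:f}
f(z,x)=\bigl(u_1(x),\dots,u_l(x),\,\f_1(x)-z_1,\dots,\f_{N'}(x)-z_{N'}\bigr).
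\end{equation}
The matrix $J(x)=\partial f/\partial x$ presents $\Omega_{W/V}$ on $U$.
It has rank at most $c$ at every point of $U$, and its minors of size
$c-j$ generate the ideal of $E_j$.

We call a chart \emph{resolved} if $\Ocal(U)$ has a finite resolution
$(F,d)$ by finite free $S[x]$-modules. In that case we fix such a
resolution. Since each $f_j$ annihilates $\Ocal(U)$, we can also fix
homotopies $h_j$ with
\begin{equation}\label{eqn:homotopy}
dh_j+h_jd=f_j\cdot\mathrm{id}_F.
\end{equation}

\begin{lemma}\label{lem:resolved}
If $\f$ has finite Tor-dimension, then $W$ is covered by finitely many
resolved charts.
\end{lemma}

\begin{proof}
Take a chart around a given point such that $B=\Ocal(U)$ has finite
Tor-dimension over $S$. The Koszul complex of the elements
$x_i\otimes1-1\otimes x_i$ on $S[x]\otimes_SB$ resolves $B$. So $B$ has
finite Tor-dimension over $S[x]$, and hence finite projective
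dimension. There is then a $w\in S[x]$, non-zero at the given point,
such that $B_w$ has a finite free resolution over $S[x]_w$. The ring
$S[x]_w=S[x,x']/(x'w-1)$ has a free resolution of length one over
$S[x,x']$. Taking mapping cones gives a finite free resolution of $B_w$
over $S[x,x']$. Now use $(x,x')$ as coordinates on
$U\cap\{w\ne0\}$.
\end{proof}

Fix a chart. Let $\Sigma\subset K[z,x]$ be the finite set consisting of
the $f_j$ and, if the chart is resolved, of lifts of the entries of $d$
and of the $h_j$. Let $\KK\supset K$ be an algebraically closed field
that is complete for a non-trivial absolute value. We assume that
$\KK=\CC$ if the absolute value is archimedean. For
$P\in U(\KK)\smallsetminus E$ we define:
\begin{itemize}
\item
$q_0=\f(P)$;
\item
$\Gamma$ is the maximum of $1$ and of the absolute values of the
coefficients of the polynomials $s(q_0+z,P+x)$ for $s\in\Sigma$;
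\item
$\mu_j$ is the largest absolute value of a $j\times j$ minor of $J(P)$,
with $\mu_0=1$;
\item
$\rho_1=\mu_c/\mu_{c-1}$ and $\rho_2=\mu_{c-1}/\mu_{c-2}$.
\end{itemize}

\begin{proposition}[Affine estimate]\label{prop:affine}
There is a number $C\ge1$, equal to $1$ if $\KK$ is non-archimedean,
such that the following hold for all $P\in U(\KK)\smallsetminus E$.
\begin{enumerate}
\item[(a)]
Suppose that the chart is resolved. If $q\in U'(\KK)$ satisfies
$C\,\Gamma^4\|q-q_0\|<\rho_1\rho_2$, then there is a $Q\in U(\KK)$ with
\[
\f(Q)=q\quad\text{and}\quad\|Q-P\|\le C\,\Gamma^2\|q-q_0\|/\rho_1.
\]
If $P$ and $q$ are algebraic over $K$, then $Q$ may be taken algebraic
over $K$.
\item[(b)]
Suppose that $r=0$. On the set of $Q\in U(\KK)$ with
$C\,\Gamma^2\|Q-P\|<\rho_1$, the map $\f$ is injective and $J(Q)$ has
rank $N$.
\end{enumerate}
\end{proposition}

This is proved in Sections~\ref{sec:nonarch} and~\ref{sec:arch}. We
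first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cover $W$ by finitely many charts, taken to be resolved if $\f$ has
finite Tor-dimension. Write $a\approx b$ if $|a-b|$ is bounded by an
error function that depends only on this cover. Given $(P,v)$, use
Lemma~\ref{lem:charts}(a) to choose a chart with $h_U(P)\approx0$. Let
$\KK$ be the completion of $\Kbar$ at $v$.

The coordinates of $q_0$ and the coefficients that define $\Gamma$ are
fixed polynomials in the coordinates of $P$. Hence
$h_{U'}(q_0)\approx0$ and $\log\Gamma\approx0$. In the archimedean
case, the constant $C$ of Proposition~\ref{prop:affine} depends only on
the chart and on the embedding $K\subset\CC$. So $\log C$ is bounded by
an $M_K$-constant. Lemma~\ref{lem:charts}(b) gives
\[
\kappa_1(P)\approx-\log\rho_1,\qquad\kappa_2(P)\approx-\log\rho_2.
\]

(a)\enspace We may assume that $q\ne q_0$. By~\eqref{eqn:kappa}, if
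$\beta$ is large enough, then the hypothesis allows us to apply
Lemma~\ref{lem:charts}(c) on $V$. So $q\in U'$ and
$-\log\|q-q_0\|\approx\delta_V(q_0,q)$. After enlarging $\beta$,
Proposition~\ref{prop:affine}(a) applies. It gives $Q\in U(\Kbar)$ with
$\f(Q)=q$ and
\[
-\log\|Q-P\|\ge\delta_V(q_0,q)-\kappa_1(P)-\beta'(P),
\]
where the error function $\beta'$ does not depend on $\beta$. The
right-hand side exceeds $\kappa_2(P)+\beta(P)-\beta'(P)$. So for large
$\beta$, Lemma~\ref{lem:charts}(c) on $W$ gives
$-\log\|Q-P\|\approx\delta_W(P,Q)$. Enlarging $\beta$ once more
proves~(a).

(b)\enspace If $\beta$ is large, then by~\eqref{eqn:kappa} and
Lemma~\ref{lem:charts}(c), any such $Q$ lies in the set described in
Proposition~\ref{prop:affine}(b). So $Q$ is unique, and $\f$ is
unramified at $Q$. In particular $Q$ is separable over $L=K(P,q)$.
Embed $\Kbar$ in an algebraic closure of the completion $L_v$,
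compatibly with $v$. An automorphism of that closure over $L_v$ is an
isometry, preserves $\Kbar$, and fixes $P$ and $q$. By uniqueness it
fixes $Q$. Hence $Q\in W(L_v)$.
\end{proof}

\section{The affine estimate (Non-archimedean case)}\label{sec:nonarch}

We first check that isolated points of a fiber contribute positively to
the Euler characteristic. The argument is the usual one of Auslander
and Buchsbaum.

\begin{lemma}\label{lem:positive}
Let $Y$ and $Z\subset Y\times\Aff^c$ be affine schemes of finite type
over $\KK$, of the same pure dimension, with $Z$ closed in
$Y\times\Aff^c$. Let $F$ be a finite free resolution of $\Ocal(Z)$ over
$\Ocal(Y)[x]$, and let $F_q$ be its specialization at $q\in Y(\KK)$. If
$Q$ is an isolated point of the fiber of $Z$ over $q$, then
\[
e(Q):=\sum_i(-1)^i\dim_\KK H_i(F_q)_Q\ge1.
\]
\end{lemma}

\begin{proof}
Let $\widehat S$ and $\widehat B$ be the complete local rings of $Y$ at
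$q$ and of $Z$ at $Q$. Since $Q$ is isolated, $\widehat B$ is a finite
$\widehat S$-module. The complex $F\otimes\widehat S[[x-Q]]$ is a flat
resolution of it, so
$\operatorname{Tor}_i^{\widehat S}(\widehat B,\KK)=H_i(F_q)_Q$. Thus
the minimal free resolution of $\widehat B$ is finite, and the
alternating sum of its ranks is $e(Q)$. Since
$\dim\widehat B=\dim\widehat S$, there is a minimal prime $\gp$ of
$\widehat S$ with $\widehat B_\gp\ne0$. Localizing the resolution gives
$\length\widehat B_\gp=e(Q)\length\widehat S_\gp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:affine} for non-archimedean $\KK$]
\ \par
\textbf{Step 1: Normalization.}\enspace
Translate the coordinates so that $P=0$ and $q_0=0$. Choose
$\tau\in\KK$ with $|\tau|=\Gamma^{-1}$, and replace $(d,h_j,f_j)$ by
$(\tau d,\tau h_j,\tau^2f_j)$. All of these now have coefficients in
$O$, and~\eqref{eqn:homotopy} still holds. Let
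$\sigma_1,\dots,\sigma_c$ be the non-zero elementary divisors of the
new matrix $J(0)$, ordered so that
$|\sigma_1|\le\dots\le|\sigma_c|\le1$. The largest absolute value of a
$j\times j$ minor is the product of the $j$ largest $|\sigma_i|$.
Hence
\[
|\sigma_1|=\Gamma^{-2}\rho_1,\qquad|\sigma_2|=\Gamma^{-2}\rho_2.
\]

\textbf{Step 2: Proof of (b).}\enspace
Here $c=N$, so $\|J(0)w\|\ge|\sigma_1|\,\|w\|$ for every vector $w$.
Therefore every matrix $D$ with $\|D-J(0)\|<|\sigma_1|$ is injective.
Let $Q$ and $Q'$ have norm less than $|\sigma_1|$. Then $J(Q)$ is such
a matrix. Also $f(z,Q)-f(z,Q')=D(Q-Q')$ for such a matrix $D$, which
does not depend on $z$ by~\eqref{eqn:f}. This proves~(b).

\textbf{Step 3: Slicing.}\enspace
We turn to~(a), and we may assume that $q\ne0$. Choose $\e\in\KK$ with
$|\e|=\|q\|$. The hypothesis says that $|\e|<|\sigma_1\sigma_2|$, and
we need a point of the fiber over $q$ of norm at most $|\e/\sigma_1|$.

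Renumber the variables so that the first $c$ columns of $J(0)$ contain
a $c\times c$ minor of largest absolute value. By Cramer's rule the
other columns are $O$-linear combinations of these, so deleting them
does not change the $\sigma_i$. We regard $x_{c+1},\dots,x_N$ as
coordinates on the base
\[
Y=U'_\KK\times\Aff^r,
\]
which has the same pure dimension as $Z=U_\KK$. It suffices to find our
point in the fiber of $Z\to Y$ over $(q,0)$. So we set
$x_{c+1}=\dots=x_N=0$, and from now on the two \emph{fibers} are those
of $Z\to Y$ over $(0,0)$ and over $(q,0)$.

Make a change of variables in $\mathrm{GL}_c(O)$ that, together with
row operations, puts $J(0)$ in Smith form. There are then $O$-linear
combinations $g_1,\dots,g_c$ of the $f_j(0,x)$ of the form
\[
g_i(x)=\sigma_ix_i+(\text{terms of degree at least $2$}).
\]

\textbf{Step 4: A Weierstrass system.}\enspace
Choose $\theta\in\KK$ with
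\[
|\e/\sigma_1|<|\theta|<|\sigma_2|,
\]
and put $\varpi=\sigma_1\theta$, so that $|\e|<|\varpi|$. Substitute
$x=\theta y$. Let $I$ and $I'$ be the ideals of
$R=O\langle y_1,\dots,y_c\rangle$ generated by the $f_j(0,\theta y)$
and by the $f_j(q,\theta y)$ respectively. Then $I\subset I'+\e R$.

For $i\ge2$ put $G_i=g_i(\theta y)/(\sigma_i\theta)$. Since
$|\theta|<|\sigma_i|$, we have $G_i\in R$ and
$G_i\equiv y_i\pmod\gm$. Moreover
\begin{equation}\label{eqn:Gi}
\varpi G_i=\frac{\sigma_1}{\sigma_i}\,g_i(\theta y)\in I,\qquad
\theta^2G_i=\frac{\theta}{\sigma_i}\,g_i(\theta y)\in I.
\end{equation}
Next write $g_1(\theta y)=\varpi y_1+\theta^2w$ with
$w\in(y_1,\dots,y_c)^2$. Let $\pi:R\to O\langle y_1\rangle$ be the ring
homomorphism with kernel $(G_2,\dots,G_c)$ given by
Lemma~\ref{lem:weier}. Since $G_i(0)=0$, each $\pi(y_i)$ is divisible
by $y_1$. So $\pi(w)$ is divisible by $y_1^2$. By the second formula
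in~\eqref{eqn:Gi},
\[
\varpi y_1+\theta^2\pi(w)=g_1(\theta y)-\theta^2\bigl(w-\pi(w)\bigr)\in I.
\]
The left-hand side is a series in $y_1$ whose linear coefficient is
$\varpi$. It therefore equals $aG_1$, where
$G_1\in O\langle y_1\rangle$ is non-zero modulo $\gm$ and
$|a|\ge|\varpi|$. Hence $\varpi G_1\in I$. Thus $G$ is a Weierstrass
system with $\varpi G_i\in I$ for all $i$.

\textbf{Step 5: Counting points.}\enspace
Let $F_0$ and $F_q$ be the complexes of free $R$-modules with
differentials $d(0,\theta y)$ and $d(q,\theta y)$. They agree modulo
$\e$. By~\eqref{eqn:homotopy}, their homology is annihilated by $I$ and
by $I'$ respectively. So Proposition~\ref{prop:rouche} applies.

The maximal ideals of $T$ are the points of the ball
$\|x\|\le|\theta|$, and the complete local rings of $T$ are those of
$\KK[x]$. Since $T/IT$ and $T/I'T$ are finite dimensional, each of the
two fibers meets this ball in finitely many points, and these points
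are isolated in the fiber. Decomposing the homology of $F_0\otimes T$
and of $F_q\otimes T$ according to its support, we obtain
\[
\sum_{\substack{Q\text{ over }(q,0)\\ \|Q\|\le|\theta|}}e(Q)
=\sum_{\substack{Q\text{ over }(0,0)\\ \|Q\|\le|\theta|}}e(Q).
\]
By Lemma~\ref{lem:positive}, the right-hand side is at least
$e(P)\ge1$. So the fiber over $(q,0)$ meets the ball.

The value group of $\KK$ is dense, so we may let $|\theta|$ decrease to
$|\e/\sigma_1|$. The intersections of the fiber with the balls form a
decreasing family of non-empty finite sets, and so they have a common
point $Q$. It satisfies $\|Q\|\le|\e/\sigma_1|$, as required. Finally,
if $P$ and $q$ are algebraic over $K$, then in the original coordinates
$Q$ is an isolated point of a scheme defined over $\Kbar$. Hence it is
algebraic over $K$.
\end{proof}

\section{The affine estimate (Archimedean case)}\label{sec:arch}

We use Tarski's transfer principle \cite[\S5.2]{BCR}. It says that a
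first order sentence about ordered fields, with real parameters, holds
in $\RR$ if it holds in some real closed field containing $\RR$.

\begin{proof}[Proof of Proposition~\ref{prop:affine} for $\KK=\CC$]
Let $\mathcal R\supset\RR$ be a real closed field. The algebraically
closed field $\mathcal R[i]$ has an $\mathcal R$-valued modulus
$|a|=\sqrt{a\bar a}$. We use it to define $\|\cdot\|$, $\Gamma$,
$\mu_j$ and $\rho_j$ for points over $\mathcal R[i]$. Omit the last
sentence of~(a). The assertion that (a) and~(b) hold for all $P$ and
$q$ with the constant $C$ is then a first order formula $\Theta(C)$.
Its parameters are the real and imaginary parts of the coefficients of
the finitely many polynomials that describe the chart.

Take $\mathcal R=\RR((t^\QQ))$, the field of Hahn series, with $t$
positive and infinitesimal. Then $\mathcal R[i]=\CC((t^\QQ))$ is
algebraically closed and complete for the $t$-adic absolute value
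$|\cdot|_t$. So Section~\ref{sec:nonarch} applies to it.

An element and its modulus have the same $t$-adic absolute value, and
$|\cdot|_t$ is non-decreasing on $\mathcal R_{\ge0}$. Hence the
$t$-adic versions of $\|\cdot\|$, $\Gamma$, $\mu_j$ and $\rho_j$ are
obtained by applying $|\cdot|_t$ to the $\mathcal R$-valued ones. For
$a,b\in\mathcal R_{\ge0}$ we have
\[
t^{-1}a<b\;\Longrightarrow\;|a|_t<|b|_t,
\qquad
|a|_t\le|b|_t\;\Longrightarrow\;a\le t^{-1}b.
\]
By the first implication, the hypotheses in $\Theta(t^{-1})$ imply the
$t$-adic hypotheses with constant $1$. By the second, the $t$-adic
conclusion of~(a) implies the conclusion of~(a) in $\Theta(t^{-1})$.
The conclusion of~(b) involves no absolute values. So $\Theta(t^{-1})$
is true in $\mathcal R$. The sentence ``$\Theta(C)$ holds for some
$C\ge1$'' is therefore true in $\mathcal R$, and hence in $\RR$.

Finally, the $\Kbar$-points of a scheme of finite type over
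$\Kbar\subset\CC$ are dense in its complex points. So after doubling
$C$, we may take $Q$ algebraic over $K$ when $P$ and $q$ are.
\end{proof}

\section{Surjective maps}\label{sec:surj}

For finite maps to normal varieties we use the trace of a B\'ezoutian.
This is a classical device in the theory of the different; compare
Scheja and Storch~\cite{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
Let $\beta_1$ be any error function. If
$\delta_V(\f(P),q)\le\lambda_E(P)+\beta_1(P)$, then every point of the
non-empty fiber over $q$ satisfies the required inequality for a
suitable $\beta$. This is because $\delta_W$ is bounded below by the
negative of an $M_K$-constant. So we may assume that
\begin{equation}\label{eqn:close}
\delta_V\bigl(\f(P),q\bigr)>\lambda_E(P)+\beta_1(P),
\end{equation}
with $\beta_1$ as large as we wish. If $\f$ has finite Tor-dimension,
Corollary~\ref{cor:exponents}(b) completes the proof.

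Suppose now that $\f$ is finite and $V$ is normal. Cover $W$ by
finitely many charts with $U=\f^{-1}(U')$. Given $(P,v)$, choose a
chart with $h_U(P)\approx0$, as in Section~\ref{sec:reduction}. Let $g$
be a vector of $N$ of the polynomials~\eqref{eqn:f}, chosen so that its
Jacobian determinant $J_g$ satisfies $|J_g(P)|=\mu_N$. There are only
finitely many possible $g$, and $-\log\mu_N\approx\lambda_E(P)$. Write
\[
g(z,x)-g(z,x')=D(x,x')(x-x'),\qquad\Delta=\det D,
\]
where $D$ is a matrix over $K[x,x']$. Then $\Delta(x,x)=J_g(x)$.

Let $\widetilde S$ be the integral closure of $S$ in a Galois closure
of the separable extension $K(W)/K(V)$. Let $\xi_1\in\widetilde S^N$ be
the vector of coordinate functions on $U$, and let $\xi_1,\dots,\xi_d$
be its distinct conjugates. The coefficients of
\[
\Psi(x)=\sum_{i=1}^d\Delta(x,\xi_i)
\]
are Galois invariant and integral over $S$. Since $S$ is normal,
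$\Psi\in S[x]$, and we write it as $\Psi(z,x)$. For $i\ge2$, the matrix
$D(\xi_1,\xi_i)$ annihilates the non-zero vector $\xi_1-\xi_i$, so
$\Delta(\xi_1,\xi_i)=0$. It follows that
\[
\Psi(q_0,P)=J_g(P).
\]

By~\eqref{eqn:close} and Lemma~\ref{lem:charts}(c), we have $q\in U'$,
$\|q-q_0\|\le1$ and $-\log\|q-q_0\|\approx\delta_V(q_0,q)$. Extend
$q:S\to\Kbar$ to $\widetilde S$. The $\xi_i$ specialize to points $Q_i$
of the fiber over $q$, and $\Psi(q,P)=\sum_i\Delta(P,Q_i)$. If
$\beta_1$ is large, then $|\Psi(q,P)-\Psi(q_0,P)|$ is less than
$\mu_N$, and it is less than $\mu_N/2$ when $v$ is archimedean. So some
$Q=Q_i$ satisfies
\[
\log|\Delta(P,Q)|\ge\log\mu_N-O(M_K).
\]
Since $g(q,Q)=0$, Cramer's rule gives
\[
\Delta(P,Q)\,(P-Q)=\adj D(P,Q)\cdot g(q,P).
\]
We have $\|g(q,P)\|\le\|q-q_0\|$ by~\eqref{eqn:f}. The coordinate
functions on $U$ are integral over $S$, so $h_U(Q)\approx0$. Hence
$\log\|\adj D(P,Q)\|$ is bounded above by an error function. Therefore
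\[
-\log\|P-Q\|\ge\delta_V(q_0,q)-\lambda_E(P)-\beta'(P)
\]
for an error function $\beta'$ that does not depend on $\beta_1$.
By~\eqref{eqn:close} the right-hand side exceeds
$\beta_1(P)-\beta'(P)$. So for large $\beta_1$,
Lemma~\ref{lem:charts}(c) converts this into the required bound for
$\delta_W(P,Q)$.
\end{proof}

\end{document}
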